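# Exact Exponents of Stasis and Avalanches in Evolution by Entropic Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponents of the entropic-sampling model of evolution, which simulations had placed near two. The waiting time between mutations of a species has exponent exactly three, for any number $N\ge3$ of species and for frustrated as well as additive fitness. The exponent two belongs instead to the lifetime of the species present at a given moment. Avalanches resolved with interval $\Delta$ have exponent exactly $2+1/\Delta$, throughout a class of local fitness functions. For additive fitness we obtain the whole avalanche distribution in closed form, its cutoff $N^{2\Delta/(\Delta+2)}$, and its finite-size scaling function.

---

Fossil lineages show long periods of stasis separated by short episodes of change [1], and both their lifetimes and the sizes of extinctions are broadly distributed. The Bak–Sneppen (BS) model produces such behavior by always mutating the least fit species [2], and some of its variants have been solved exactly [3]. Choi, Lee, Kim and Park [4] proposed a different mechanism, in which mutations strike at random and are accepted according to the change in the entropy of the ecosystem. Their rule is the entropic, or multicanonical, sampling algorithm [5]. Their simulations gave a waiting time distribution $D(t)\sim t^{-\nu}$ with $\nu$ between $2.03$ and $2.12$, and an avalanche size distribution $\tilde D(s)\sim s^{-\mu}$ with $\mu=1.98\pm0.01$. Later work derived the relaxation time of this dynamics for the globally coupled Ising model and measured the power spectrum of the mutation rate [6]. Tunneling times of such algorithms have also been studied [7]. To our knowledge, neither $\nu$ nor $\mu$ has been derived, and neither power law has been proved to exist.

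This work establishes both power laws and corrects both exponents: we find $\nu=3$ and $\mu=2+1/\Delta$. The closest ideas come from other fields. Wheatland [8] obtained $t^{-3}$ waiting times for solar flares from a Poisson process with a slowly varying rate, and fluctuating rates have been used to produce approximate power laws for neural avalanches [9]. There the rate is an input. Here it is generated by the dynamics, so its distribution and its slow variation have to be proved. Moreover, the rate cannot be treated as frozen for long waiting times at finite $N$, or for avalanches near the cutoff, and we treat these cases by other means.

Take $N\ge3$ species with configuration $x\in[0,1]^N$. The total fitness $F(x)=\sum_if_i(x)$ is assumed nonconstant and real analytic near the cube. The two choices of Ref. [4] are

$$f_i=x_i\quad\text{(BS type)},\qquad f_i={\sum_j}'(x_i-x_j-A_{ij})^2\quad\text{(frustrated)},\tag{1}$$

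where the sum runs over neighbors on a square lattice and $|A_{ij}|\le5$. Let $F_-$ and $F_+$ be the extreme values of $F$, and let $L=\max_j\sup|\partial_jF|$. Write $W(F)$ for the volume of configurations with total fitness at most $F$, and put $\Omega=W'$ and $S=\ln\Omega$.

In one trial, a species $j$ and a new value $u\in[0,1]$ for $x_j$ are chosen uniformly. The resulting configuration $x'$ is accepted with probability

$$\min[1,w(x')/w(x)],\qquad w=e^{\beta F-S(F)}.\tag{2}$$

Reversible information transfer corresponds to $\beta=0$. We use the exact entropy and work in the stationary state $\pi\propto w$, in which $F$ has density proportional to $e^{\beta F}$. The chain is irreducible, so stationary distributions are also long-run histograms. Brackets $\langle\cdot\rangle$ denote stationary averages, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

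Let $A_j$ be the kernel of accepted moves once species $j$ is chosen, and let $A=N^{-1}\sum_jA_j$. The rejection probability is $r=1-A1$, and the transition operator is $P=A+r$. Each $A_j$ is self-adjoint in $L^2(\pi)$. It is also positive semidefinite, as is familiar for independence samplers [10], because $\min(w,w')=\int_0^\infty1_{w>\lambda}1_{w'>\lambda}\,d\lambda$.

We shall need three general tools. The first is a lower bound on $\Omega$. Changing one coordinate at a time gives $\iint|\varphi(x)-\varphi(x')|\,dx\,dx'\le\sum_j\int|\partial_j\varphi|\,dx$. Letting $\varphi$ approach a step function of $F$, we get

$$\Omega\ge 2W(1-W)/(NL).\tag{3}$$

The second is a decay estimate of weak Poincaré type [11]. Let $m$ be a measure of mass at most one and $K$ a sub-Markov kernel with $mK\le m$. Put $V=1-K1$. For $0<\alpha\le1$ and $b\ge0$,

$$m(V<\epsilon)\le C(\epsilon^\alpha+b)\ \text{ for all }\epsilon>0\quad\Longrightarrow\quad(1,K^n1)_m\le C'(n^{-\alpha}+b),\tag{4}$$

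where $C'$ depends only on $C$.

To prove this, note that the Cauchy–Schwarz inequality gives $(1+V)(K\varphi)^2\le K\varphi^2$ and $(K^*\varphi)^2\le K^*\varphi^2$. Integration yields

$$\|\varphi\|^2-\|K\varphi\|^2\ge\int V(K\varphi)^2dm,\qquad\|\varphi\|^2-\|K^*\varphi\|^2\ge\int V\varphi^2dm .$$

Hence both $U_n=\|K^n1\|^2$ and $U_n=\|K^{*n}1\|^2$ satisfy $U_n-U_{n+1}\ge\epsilon[U_{n+1}-m(V<\epsilon)]$. Iterating $n$ times with $\epsilon=3/n$ gives $U_{2n}\le m(V<3/n)+U_n/4$. Induction over powers of two gives $U_n\le C'(n^{-\alpha}+b)$, and (4) follows from $(1,K^{2n}1)_m\le\|K^{*n}1\|\,\|K^n1\|$.

The third tool consists of two standard facts about monotone sequences. Write $\nabla^2q(n)=q(n)-2q(n+1)+q(n+2)$.

(i) If a nonincreasing sequence $z_n\geq 0$ has tail sums $O(n^{-\alpha})$, then $z_n=O(n^{-\alpha-1})$, and the same holds with $\asymp$. Indeed $nz_{2n}\le\sum_{k\ge n}z_k$, and $Mnz_n\ge\sum_{n\le k<Mn}z_k$ with $M$ a large constant.

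(ii) Suppose that $\nabla^2q_N$ is nonincreasing, that $s_N\to\infty$, and that $q_N(n)\to J(\theta)$ whenever $n/s_N\to\theta>0$, with $J$ smooth. Then $s_N^2\nabla^2q_N(n)\to J''(\theta)$. Indeed $k^2\nabla^2q_N(n)$ lies between the second differences of step $k$ based at $n$ and at $n-2k$. Take $k\approx\epsilon s_N$ and then let $\epsilon\to0$.

We begin with the waiting times. Mark a set of accepted mutations, subject only to the condition that in each configuration some species has all its accepted mutations marked. One may mark the mutations of a fixed species, or those of the currently fittest species. Let $T$ be the number of trials between consecutive marks, and let $D(t)=\mathrm{Prob}(T=t)$.

We say that $F$ has a *corner optimum* if it is maximal only at vertices of the cube, no $\partial_jF$ vanishes at these vertices, and no edge leaving them contains a global minimum of $F$.

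*For every $N\ge3$, every $\beta$ and every analytic fitness, $\mathrm{Prob}(T>t)\le Ct^{-2}$. If $F$ has a corner optimum, then*

$$\mathrm{Prob}(T>t)\asymp t^{-2},\qquad\text{and for a fixed species}\qquad D(t)\asymp t^{-3}.\tag{5}$$

Here the constants may depend on $N$, $F$ and $\beta$.

For the proof, let $K$ be $P$ with the marked moves removed. Then $Q(t)=(1,K^t1)_\pi$ is the probability of no mark in $t$ trials. By stationarity,

$$\rho\,\mathrm{Prob}(T>t)=Q(t)-Q(t+1),\qquad\rho=1-Q(1).\tag{6}$$

We use the theorem of Comte, Lion and Rolin [12]: the volumes of a bounded, globally subanalytic family of sets form a finite sum of products of globally subanalytic functions of the parameter and of their logarithms. This applies to $W$. Globally subanalytic functions of one variable are piecewise analytic and have convergent one-sided Puiseux expansions. Together with (3), this shows that $\Omega$ is continuous and positive on $[F_-,F_+]$ outside a finite set $\mathcal Z\ni F_\pm$. On each side of a point of $\mathcal Z$, at distance $\epsilon$, it is asymptotic to $c\,\epsilon^a|\ln\epsilon|^k$ for some $a$ and $k$.

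It follows that $\Omega(F')\le C\Omega(F)$ whenever $|F'-F|\le\frac12\mathrm{dist}(F,\mathcal Z)$. Every proposal with $|u-x_j|\le\mathrm{dist}(F,\mathcal Z)/(2NL)$ is therefore accepted with probability at least $c$. Thus $V\ge c\,\mathrm{dist}(F,\mathcal Z)$. Since $F$ has bounded density under $\pi$, we have $\pi(V<\epsilon)\le C\epsilon$, and (4) gives $Q(t)\le C/t$.

Now assume a corner optimum. Then $F_+-F(x)$ is comparable to the distance from $x$ to the maximizing vertices. Hence $1-W(F_+-\epsilon)\asymp\epsilon^N$, and the asymptotic form of $\Omega$ forces $\Omega(F_+-\epsilon)\asymp\epsilon^{N-1}$.

Let $F(x)=F_+-\epsilon$ with $\epsilon$ small. Any proposal $x'$ lies near an edge leaving a maximizing vertex, so $F(x')\ge F_-+c$. Using (3) away from $F_+$, we obtain

$$\Omega(F(x'))\ge c\,[F_+-F(x')]^{N-1}\ge c\min(u,1-u)^{N-1}.$$

Because $N\ge3$,

$$1-r(x)\le2\int_0^{1/2}\min[1,C(\epsilon/u)^{N-1}]\,du\le C\epsilon .$$

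The configurations with $\epsilon\le c/t$ then give $Q(t)\ge\langle r^t\rangle\ge c/t$.

Equation (6) and fact (i) now yield the bounds on $\mathrm{Prob}(T>t)$. For a fixed species $i$, the operator $K=r+N^{-1}\sum_{j\ne i}A_j$ is self-adjoint with spectrum in $[0,1]$. Thus $\rho D(t)=(1,(1-K)^2K^{t-1}1)_\pi$ is nonincreasing, and a second use of (i) completes the proof of (5).

Both fitness functions in (1) have a corner optimum. This is clear for the BS type. The frustrated $F$ is strictly convex in each coordinate, so it is maximal only at vertices, and all inward derivatives there are strictly negative. Along an edge in direction $j$, the derivative $\partial_kF$ stays constant for any species $k\ne j$ not adjacent to $j$. No point of that edge can therefore be a minimum. Hence $\nu=3$ for every realization of the $A_{ij}$.

The model does contain an exact exponent two. The interval of stasis that covers a prescribed moment has distribution $\rho\,tD(t)\asymp t^{-2}$. But the value $2.07$ reported in Ref. [4] cannot be the asymptotic exponent of consecutive intervals under rule (2). Those simulations used a running histogram in place of $S$, and we cannot tell whether this or the sampling of intervals accounts for the difference.

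We next turn to large systems, and set $\beta=0$ until further notice. Write $Y=F-\bar F$, where $\bar F$ is the average of $F$ over the cube. For the BS-type fitness, $Y$ is uniform on $[-N/2,N/2]$. Let $p_h(x)=e^{hx}/z(h)$ be the tilted density on $[0,1]$, with mean $\bar x(h)$ and variance $v(h)=\bar x'(h)$. Define $h=h(F)$ by $\bar x(h)=F/N$. Uniformly for $F/N$ in a compact subset of $(0,1)$ and for $|\varphi|\le1$,

$$S'(F)=-h+O(1/N),\qquad\frac1N\sum_j\varphi(x_j)-\int\varphi\,p_h\,dx\to0,\tag{7}$$

the latter in mean square conditionally on $F$.

This is the usual equivalence of ensembles. For any $h$ we have $\Omega(F)=z^Ne^{-hF}p^{(N)}(F-N\bar x)$, where $p^{(N)}$ is the density of a centered sum of $N$ independent variables of law $p_h$. The characteristic function of one centered variable obeys $\ln\hat p(k)=-vk^2/2+O(|k|^3)$ near zero, and $|\hat p|\le\min(1-c,C/|k|)$ elsewhere. Fourier inversion gives $p^{(N)}\sim(2\pi Nv)^{-1/2}$ at bounded arguments. Up to an exponentially small term, it also gives

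$$|p^{(N)\prime}(0)|\le C\int Nk^4e^{-cNk^2}dk=O(N^{-3/2}).$$

This proves the first relation. The conditional density of $(x_1,x_2)$ is $p_h(x_1)p_h(x_2)\,p^{(N-2)}(2\bar x-x_1-x_2)/p^{(N)}(0)$. The last ratio tends to one, which proves the second.

By (7), for $h>0$ a chosen species with value $x$ mutates with limiting probability

$$a_h(x)=\int_0^1\min[1,e^{h(u-x)}]\,du=1-x+\frac{1-e^{-hx}}h .$$

Its mean is $z^{-1}\iint\min(e^{hx},e^{hu})\,dx\,du=2[1-\bar x(h)]$. Using the symmetry $x\to1-x$ for $h<0$, we arrive at

$$r-2|Y|/N\to0\quad\text{in probability}.\tag{8}$$

*The rejection probability is thus asymptotically uniform on $[0,1]$.*

These relations show that $\nu=3$ also holds when $N\to\infty$ is taken first. Reversibility and the spectral inequality $1-\lambda^n\le n(1-\lambda)$ bound the mean square change of $F$ in $n$ trials by $n$. For $n/N\to\theta$, a given species is chosen an asymptotically Poisson number of times, and $h$ is asymptotically the same at all of them. Hence $Q(n)\to2\int_0^\infty dh\,v\int dx\,p_he^{-\theta a_h}$. Since $N\rho\to1/2$, fact (ii) gives

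$$ND(n)\to4\int_0^\infty\!dh\,v(h)\int_0^1\!dx\,p_h\,a_h^2\,e^{-\theta a_h}\;\sim\;\frac8{\theta^3}\int_0^\infty\frac{e^{-\xi}}{1+\xi}\,d\xi\qquad(\theta\to\infty).\tag{9}$$

For the last step put $\xi=h(1-x)$ and rescale $h$ by $\theta$. Then $h^2v\to1$ and $ha_h\to1+\xi$. Dominated convergence applies because $ha_h\asymp1+\xi$ for $h\ge1$, while the range $h\le1$ contributes an exponentially small term.

We now consider avalanches. As in Ref. [4], a mutation accepted within $\Delta$ trials of the preceding one belongs to the same avalanche. An avalanche therefore ends with $\Delta$ consecutive rejections, and its size $s$ is the number of its accepted mutations.

Rejections leave $x$ unchanged, so the kernel leading from one mutation of an avalanche to the next is

$$K=gA,\qquad g=1+r+\dots+r^{\Delta-1}.$$

This kernel is self-adjoint, with spectrum in $[0,1]$, for the measure $m=\pi/g$. It has $V=r^\Delta$. A given trial starts an avalanche of size $s$ with probability $(r^\Delta,AK^{s-1}r^\Delta)_\pi=(V,K^sV)_m$. Hence, for any fitness,

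$$\tilde D_N(s)=\frac{(1,(1-K)^2K^s1)_m}{\langle(1-r)r^\Delta\rangle}.\tag{10}$$

Suppose that the change of $r$ in one trial tends to zero in probability. A bounded number of successive trials can then be coupled to independent trials with rejection probability equal to the initial $r$. At fixed $s$ this gives

$$\tilde D_N(s)=\frac{\langle(1-r)r^{2\Delta}(1-r^\Delta)^{s-1}\rangle+o(1)}{\langle(1-r)r^\Delta\rangle}.\tag{11}$$

For the BS-type fitness, (8) supplies both the slow variation and the law of $r$. The averages are Euler beta integrals, and we obtain the following.

*For the BS-type fitness and all $\Delta\ge1$ and $s\ge1$,*

$$\lim_{N\to\infty}\tilde D_N(s)=\frac{(\Delta+1)(\Delta+2)}\Delta\left[B\!\left(s,2+\frac1\Delta\right)-B\!\left(s,2+\frac2\Delta\right)\right].\tag{12}$$

*In particular, $\mu=2+1/\Delta$.*

This is a weighted difference of two Yule distributions [13]. For $\Delta=1$ it equals $12/[(s+1)(s+2)(s+3)]$. The approach to the asymptotic slope is slow when $\Delta$ is large. Up to $O(1/s)$, the local exponent of (12) is

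$$2+\frac1\Delta\,\frac{1-2\gamma_s}{1-\gamma_s},\qquad\gamma_s=\frac{\Gamma(2+2/\Delta)}{\Gamma(2+1/\Delta)}\,s^{-1/\Delta}.$$

For $\Delta=10$ this is about $1.9$, $1.99$ and $2.03$ at $s=10^2$, $10^3$ and $10^4$. The fitted value $1.98$ of Ref. [4] is thus consistent with (12), although the true exponent is $2.1$.

In a finite system $F$ diffuses during a large avalanche, and this cuts off the power law. Let $\lambda_k$ and $\omega_k$ be the eigenvalues and normalized eigenfunctions of $-d^2/dy^2+|y|^\Delta$ on the real line.

*For the BS-type fitness, put $s_c=(3N^2)^{\Delta/(\Delta+2)}$. If $s,N\to\infty$ with $s/s_c\to\sigma\in[0,\infty)$, then*

$$s^{2+1/\Delta}\tilde D_N(s)\to(\Delta+1)(\Delta+2)\,\Phi_\Delta(\sigma),\tag{13}$$

*where $\Phi_\Delta(0)=\Gamma(2+1/\Delta)/\Delta$ and, for $\sigma>0$,*

$$\Phi_\Delta(\sigma)=\frac12\,\sigma^{2+1/\Delta}\sum_k\lambda_k^2\,e^{-\lambda_k\sigma}\Big(\int\omega_k\,dy\Big)^2.\tag{14}$$

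For $N=1000$ and $\Delta=10$, the cutoff is $s_c\approx2.5\times10^5$.

The proof uses convergence of quadratic forms in the manner of Mosco [14]. We first record the pointwise bounds

$$r\le C(|Y|+1)/N,\qquad r\ge c|Y|/N\ \ \text{for }|Y|\ge C.\tag{15}$$

The first follows from (7). For the second, $S$ is concave because convolution preserves log-concavity, so (7) gives $-S'\ge cY/N$ for all $Y\ge C$. A decrease of $x_j$ by $\delta$ is then rejected with probability at least $c\delta Y/N$. Hence $r\ge c(Y/N)N^{-1}\sum_jx_j^2$, and $N^{-1}\sum_jx_j^2\ge1/4$. Negative $Y$ is symmetric.

Introduce the rescaled quantities

$$\ell=\tfrac12Ns^{-1/\Delta},\qquad y=Y/\ell,\qquad M=(N/\ell)\,m,\qquad H_N=s(1-K).$$

Then $\eta_N=s/(12\ell^2)\to\eta=\sigma^{1+2/\Delta}$, and $1\ll\ell\ll N$. Under $(N/\ell)\pi$, the variable $y$ has Lebesgue measure on its range. The quadratic form of $H_N$ is

$$(\Psi,H_N\Psi)_M=12\eta_NN\ell\,\mathcal D(\Psi)+\int sr^\Delta\Psi^2dM,\qquad\mathcal D(\Psi)=\frac12\iint\pi(dx)A(x,dx')[\Psi(x')-\Psi(x)]^2 .\tag{16}$$

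For bounded $y$, (15) shows that $g\to1$ and that $sr^\Delta$ is bounded. There $h\sim12Y/N$, and

$$r=\frac1N\sum_j\int_0^1[h(x_j-u)]_+\,du+O(h^2+1/N).$$

Since $\iint(x-u)_+\,dx\,du=1/6$, relation (7) gives $sr^\Delta-|y|^\Delta\to0$ in conditional mean square, uniformly for bounded $y$.

Let $H=-\eta\,d^2/dy^2+|y|^\Delta$. We claim that for $\lambda>0$ and continuous $\varphi(y)$ of compact support,

$$(\varphi,(\lambda+H_N)^{-1}\varphi)_M\to(\varphi,(\lambda+H)^{-1}\varphi)_{L^2(\mathbb R)}.\tag{17}$$

The left side is the maximum over $\Psi$ of $2(\varphi,\Psi)_M-(\Psi,(\lambda+H_N)\Psi)_M$, and the right side has the same variational form. For smooth $\psi(y)$ of compact support, (7) and $\iint(x-u)^2dx\,du=1/6$ show that (16) tends to $\int(\eta\psi'^2+|y|^\Delta\psi^2)\,dy$. Such functions are a form core for $H$. The lower limit in (17) is therefore at least the right side.

For the opposite inequality take the maximizers $\Psi_N=(\lambda+H_N)^{-1}\varphi$. Their norms and forms are bounded, and $|\Psi_N|\le\sup|\varphi|/\lambda$ because $K$ is sub-Markov. Choose a subsequence realizing the upper limit, along which the conditional means of $\Psi_N$ given $y$ converge weakly in $L^2(\mathbb R)$ to some $\Psi$. Then $(\varphi,\Psi_N)_M\to\int\varphi\Psi\,dy$. Jensen's inequality and weak lower semicontinuity, applied on bounded intervals, give

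$$\liminf\int(\lambda+sr^\Delta)\Psi_N^2\,dM\ge\int(\lambda+|y|^\Delta)\Psi^2dy .$$

It remains to show, when $\eta>0$, that

$$\liminf\,12N\ell\,\mathcal D(\Psi_N)\ge\int\Psi'^2dy .\tag{18}$$

For this we use the Stein kernel [15], $\tau_h(x)=p_h(x)^{-1}\int_0^x(\bar x-u)p_h(u)\,du$. It is smooth in $(h,x)$, vanishes at $x=0$ and $x=1$, and satisfies $\tau_h'+h\tau_h=\bar x-x$. Also $\int_0^1\tau_0\,dx=1/12$. For smooth $\psi$ of compact support, define

$$b_j=w^{-1}\partial_j\big[w\,\psi(y)\,\tau_{h(F)}(x_j)\big]=\psi(y)\Big(\frac FN-x_j\Big)+\frac{\psi'(y)}\ell\,\tau_h(x_j)+O(1/N).$$

The error is estimated by (7) and vanishes off the support of $\psi$. The first terms cancel exactly on summation over $j$. Thus (7) gives

$$\sum_j\langle\Psi_Nb_j\rangle\to\frac1{12}\int\Psi\psi'\,dy,\qquad\frac1\ell\sum_j\langle b_j^2\rangle\to\frac1{12}\int\psi^2dy .$$

Since $\int_0^1wb_j\,dx_j=0$, we may subtract from $\Psi_N$ its uniform average over $x_j$ in the $j$th term. On the coordinate lines that contribute, $w$ is constant up to a factor $1+O(\ell/N)$. The Cauchy–Schwarz inequality therefore yields

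$$\Big(\sum_j\langle\Psi_Nb_j\rangle\Big)^2\le[1+o(1)]\,N\mathcal D(\Psi_N)\sum_j\langle b_j^2\rangle .$$

Passing to the limit and taking the supremum over $\psi$ proves (18), and hence (17).

By (17), the spectral measures of $\varphi$ converge weakly. Consequently $(\varphi,K^n\varphi)_M\to(\varphi,e^{-\theta H}\varphi)$ whenever $n/s\to\theta>0$.

To replace $\varphi$ by the constant function, put $q_N(n)=(1,K^n1)_M$. By (15), $m(V<\epsilon)\le C(\epsilon^{1/\Delta}+1/N)$, so (4) gives $q_N(n)\le C[(s/n)^{1/\Delta}+1]$. Let $0\le\varphi\le1$ equal one on $|y|\le R$. Outside this interval $V\ge cR^\Delta/s$. Therefore

$$0\le q_N(n)-(\varphi,K^n\varphi)_M\le2(1-\varphi,K^n1)_M\le\frac{Cs}{R^\Delta}[q_N(n)-q_N(n+1)]\le\frac{C_\theta}{R^\Delta},$$

where the last step uses the convexity of $q_N$. Letting $R\to\infty$, we find

$$q_N(n)\to J(\theta)=\|e^{-\theta H/2}1\|^2<\infty .$$

For $\sigma=0$ this equals $2\Gamma(1+1/\Delta)\theta^{-1/\Delta}$. For $\sigma>0$, rescaling $y$ by $\sigma^{1/\Delta}$ gives $J(\theta)=\sigma^{1/\Delta}\sum_ke^{-\lambda_k\sigma\theta}(\int\omega_k)^2$.

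The numerator of (10) is $(\ell/N)\nabla^2q_N(s)$, which by (ii) is asymptotic to $\frac12s^{-2-1/\Delta}J''(1)$. By (8), the denominator tends to $1/[(\Delta+1)(\Delta+2)]$. This proves (13) and (14).

For $\Delta=2$, Mehler's formula gives $J(\theta)=[2\pi\sigma/\sinh2\sigma\theta]^{1/2}$, so the scaling function is elementary:

$$\Phi_2(\sigma)=\frac{\sqrt\pi}8\left(\frac{2\sigma}{\sinh2\sigma}\right)^{5/2}\left(3+\sinh^22\sigma\right),\qquad\sigma=\frac s{\sqrt3\,N}.\tag{19}$$

We next show that the avalanche exponent survives interactions. Call a sequence of fitness functions *local* if there is a constant $d$, independent of $N$, with the following properties. Each $f_i$ is a polynomial in at most $d$ variables, with degree and coefficients bounded by $d$. Each variable enters at most $d$ of the $f_i$. Along every coordinate line of the cube, $F$ varies by at least $1/d$. Both choices in (1) are local, for every realization of the $A_{ij}$.

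*For every local fitness there are constants $c,C>0$, independent of $s$, such that for all $s\ge1$*

$$c\,s^{-2-1/\Delta}\le\liminf_{N\to\infty}\tilde D_N(s)\le\limsup_{N\to\infty}\tilde D_N(s)\le C\,s^{-2-1/\Delta}.\tag{20}$$

No assumption about phase transitions is needed. We shall prove that $r$ varies slowly, so that (11) holds, and that for each small fixed $\epsilon$ and all large $N$,

$$c\epsilon\le\pi(r\le\epsilon)\le C\epsilon .\tag{21}$$

These two facts imply (20). By (21), the denominator of (11) is bounded below. For $s\geq 2$ the average in the numerator is at most $Cs^{-2}\langle e^{-csr^\Delta}\rangle\le Cs^{-2-1/\Delta}+o(1)$. The range $c_1s^{-1/\Delta}<r\le c_2s^{-1/\Delta}$, with $c_1\ll c_2\ll1$, gives the matching lower bound.

Up to additive constants, the restrictions of $F$ to coordinate lines belong to a compact set $\mathcal P$ of nonconstant polynomials. There is a set $\mathcal I$ of at least $cN$ species, no two of which enter the same $f_i$. Under the uniform measure, given the species outside $\mathcal I$, the total fitness is a constant plus a sum of independent bounded terms of total variance $\asymp N$. In particular $F_+-F_-\asymp N$.

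Let $I_\epsilon=[F_-+\epsilon N,F_+-\epsilon N]$. For small fixed $\epsilon$ and large $N$,

$$\Omega\ge e^{-C_\epsilon N}\ \text{ on }I_\epsilon,\qquad\Omega\ge e^{-C\epsilon^2N}\ \text{ for }|Y|\le\epsilon N .\tag{22}$$

By (3), it suffices to prove these bounds for $W(1-W)$. The first holds because a cube of side $\epsilon/(2L)$ at either extremum has fitness outside $I_\epsilon$. The second follows from Kolmogorov's converse exponential inequality [16]: a sum of independent centered variables bounded by $L$, with total variance $v$, exceeds $a$ with probability at least $e^{-a^2/v}$ when $C\sqrt v\le a\le cv/L$. We apply it to $\pm F$ with $a=2\epsilon N$, given the species outside $\mathcal I$. The conditional mean of $Y$ is $O(\sqrt N)$ in probability, since $F$ has variance $O(N)$ under the uniform measure.

To control the derivatives of the entropy, we adapt Rugh's formula for the microcanonical temperature [17]. Put

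$$\Theta=\sum_jx_j(1-x_j)(\partial_jF)^2,\qquad X_j=x_j(1-x_j)\,\partial_jF/\Theta .$$

Fix $\epsilon$ and set $\Lambda=C_\epsilon+1$. If $\gamma$ is small enough, the set $\{\Theta\le2\gamma N\}$ has volume at most $e^{-\Lambda N}$. Indeed, on this set at least half of the terms with $j\in\mathcal I$ are below $C\gamma$. These events are conditionally independent, and by compactness of $\mathcal P$ their probabilities tend to zero uniformly with $\gamma$. A union bound over subsets of $\mathcal I$ gives the claim.

For smooth $\xi$ supported in $\{\Theta\ge\gamma N\}$, let $\Omega[\xi]$ be the density of the image of $\xi\,dx$ under $F$. The field $X$ is tangent to the faces of the cube, and $X\cdot\nabla F=1$. Integration by parts gives

$$\Omega[\xi]'=\Omega[\mathrm{div}(\xi X)],\qquad\text{hence}\qquad\sup|\Omega[\xi]|\le\int|\mathrm{div}(\xi X)|\,dx .\tag{23}$$

Let $\zeta\in[0,1]$ be a fixed smooth function of $\Theta/N$, equal to zero below $\gamma$ and to one above $2\gamma$. Put $\tilde\Omega=\Omega[\zeta]$ and $\kappa=\mathrm{div}\,X$. On the support of $\zeta$, locality gives $\kappa=O(1)$, $X_j=O(1/N)$ and $\partial_j\kappa=O(1/N)$. Hence $X\cdot\nabla\kappa=O(1/N)$.

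We apply the identity in (23) twice. Terms containing derivatives of $\zeta$ are supported in $\{\Theta\le2\gamma N\}$, so the inequality in (23) bounds them by $Ce^{-\Lambda N}$. The result is

$$\tilde\Omega'=\Omega[\zeta\kappa]+O(e^{-\Lambda N}),\qquad\tilde\Omega''=\Omega[\zeta\kappa^2]+O(\tilde\Omega/N)+O(e^{-\Lambda N}).$$

The first relation shows that $\ln(\tilde\Omega+e^{-\Lambda N})$ has bounded slope. Since $\tilde\Omega\le\Omega$ and $\int(\Omega-\tilde\Omega)\le e^{-\Lambda N}$, it follows from (22) that $\tilde\Omega\ge ce^{-C_\epsilon N}$ on $I_\epsilon$. Moreover $\Omega[\zeta\kappa]^2\le\tilde\Omega\,\Omega[\zeta\kappa^2]$. Thus $\tilde S=\ln\tilde\Omega$ satisfies on $I_\epsilon$

$$|\tilde S'|\le C,\qquad\tilde S''\ge-C/N,\qquad\int_{I_\epsilon}|S-\tilde S|\,dF\le Ce^{-N},\tag{24}$$

with constants depending on $\epsilon$. The first two bounds imply $\int_{I_\epsilon}|\tilde S''|\,dF\le C$.

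The slow variation of $r$ now follows. For $F\in I_{2\epsilon}$, let $\tilde r$ be the rejection probability computed with $\tilde S$ in place of $S$. The two entropies differ by at most $e^{-N/2}$ outside a set of fitness values of measure $Ce^{-N/2}$. Both the current and the proposed fitness fall in this set with vanishing probability. For the proposal, the reason is that polynomials in $\mathcal P$ have boundedly many monotone pieces, and have small derivative only on sets of uniformly small measure. Hence $r-\tilde r\to0$ in probability on $\{F\in I_{2\epsilon}\}$.

One mutation alters the proposed increments of $F$ for only $O(1)$ species. It therefore changes $\tilde r$ by at most

$$\frac CN+C\int_{F-2L}^{F+2L}|\tilde S''|,$$

whose mean is $O(1/N)$ because $F$ is uniformly distributed. As $\epsilon$ is arbitrary, the change of $r$ in one trial tends to zero in probability.

For the lower bound in (21), use (24) on one fixed interval $I_{\epsilon_0}$. By (22), it contains $\{|Y|\le2\epsilon N\}$ if $\epsilon_0$ and $\epsilon$ are small. On this range $\tilde S\le C$, since its slope is bounded and $\int\tilde\Omega\le1$. Also $\tilde S\ge-C\epsilon^2N$ there, by (22) and (24). For $|Y|\le\epsilon N$, the inequalities

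$$\tilde S(F\pm\epsilon N)\ge\tilde S(F)\pm\epsilon N\tilde S'(F)-C\epsilon^2N$$

then force $|\tilde S'|\le C\epsilon$, with $C$ independent of $\epsilon$. Thus $\tilde r\le C\epsilon$ on $\{|Y|\le\epsilon N/2\}$, a set of probability at least $c\epsilon$.

For the upper bound, let $P_0$ be the dynamics in which every proposal is accepted, and let $\bar f_i$ be the uniform average of $f_i$. Define

$$G=\sum_i\int_0^\infty e^{-tN(1-P_0)}(f_i-\bar f_i)\,dt .$$

The $i$th term depends only on the variables of $f_i$. It is bounded, because these variables have all been resampled by time $t$ except with probability at most $de^{-t}$. One mutation therefore changes $G$ by at most a constant $C_1$. Since $(1-P_0)G=Y/N$, we obtain $|(1-P)G-Y/N|\le C_1r$.

Put $\chi=(\pm Y/N-C_1r)_+$, and let $x$ and $x'$ now be successive states of the chain. Reversibility and the slow variation of $r$ give

$$\langle\chi^2\rangle\le\pm\langle\chi\,(1-P)G\rangle=\pm\tfrac12\big\langle[\chi(x')-\chi(x)][G(x')-G(x)]\big\rangle\to0 .$$

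Hence $\pi(r\le\epsilon)\le\pi(|Y|\le2C_1\epsilon N)+o(1)\le C\epsilon$. This completes the proof of (21), and so of (20).

We finally return to irreversible information transfer. The avalanche results above are for $\beta=0$, but (5) was proved for every $\beta$. In a finite ecosystem, irreversibility of any strength therefore leaves the waiting time exponent equal to three. The entropy term, however, cannot be dropped. Without it, (2) becomes the Metropolis rule and every proposal is accepted with probability at least $e^{-|\beta|L}$, so that $Q(t)\le\exp(-te^{-|\beta|L}/N)$. With it, the system spends comparable time at all values of the total fitness. The time spent near the extreme values produces the long periods of stasis, and the time spent near the entropy maximum produces the large avalanches.

---

[1] N. Eldredge and S. J. Gould, in *Models in Paleobiology*, edited by T. J. M. Schopf (Freeman, Cooper, San Francisco, 1972).

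[2] P. Bak and K. Sneppen, Phys. Rev. Lett. **71**, 4083 (1993).

[3] J. de Boer, B. Derrida, H. Flyvbjerg, A. D. Jackson, and T. Wettig, Phys. Rev. Lett. **73**, 906 (1994); S. Boettcher and M. Paczuski, *ibid.* **76**, 348 (1996).

[4] M. Y. Choi, H. Y. Lee, D. Kim, and S. H. Park, J. Phys. A **30**, L749 (1997), cond-mat/9607086.

[5] B. A. Berg and T. Neuhaus, Phys. Rev. Lett. **68**, 9 (1992); J. Lee, *ibid.* **71**, 211 (1993).

[6] M. Y. Choi, B. J. Kim, B.-G. Yoon, and H. Park, Europhys. Lett. **69**, 503 (2005), cond-mat/0412156; B. J. Kim and M. Y. Choi, cond-mat/0503047.

[7] P. Dayal *et al.*, Phys. Rev. Lett. **92**, 097201 (2004); M. D. Costa, J. Viana Lopes, and J. M. B. Lopes dos Santos, cond-mat/0504698.

[8] M. S. Wheatland, Astrophys. J. **536**, L109 (2000), astro-ph/0005121.

[9] J. Touboul and A. Destexhe, Phys. Rev. E **95**, 012413 (2017); V. Priesemann and O. Shriki, PLoS Comput. Biol. **14**, e1006081 (2018).

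[10] J. S. Liu, Stat. Comput. **6**, 113 (1996).

[11] T. M. Liggett, Ann. Probab. **19**, 935 (1991); M. Röckner and F.-Y. Wang, J. Funct. Anal. **185**, 564 (2001).

[12] G. Comte, J.-M. Lion, and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000); see also R. Cluckers and D. J. Miller, Duke Math. J. **156**, 311 (2011), arXiv:0911.4373.

[13] G. U. Yule, Phil. Trans. R. Soc. London B **213**, 21 (1925).

[14] U. Mosco, J. Funct. Anal. **123**, 368 (1994); K. Kuwae and T. Shioya, Commun. Anal. Geom. **11**, 599 (2003).

[15] C. Stein, *Approximate Computation of Expectations* (Institute of Mathematical Statistics, Hayward, 1986).

[16] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, Berlin, 1991), Lemma 8.1.

[17] H. H. Rugh, Phys. Rev. Lett. **78**, 772 (1997).
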